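\documentclass[11pt]{llncs}
\usepackage{cite,hyperref}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\DeclareMathOperator{\polygon}{\mathsf{polygon}}
\DeclareMathOperator{\opt}{\mathsf{opt}}

\title{Parametric Closures and Cuts in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that the parametric closure problem has quasipolynomial complexity whenever the covering graph of the partial order excludes a fixed minor. More generally, in a minor-free graph whose vertex weights and nonnegative edge capacities are arbitrary linear functions of a parameter, the minimum cut value has $n^{O(\log^4 n)}$ linear pieces. For planar and bounded-genus graphs the bound is $n^{O(\log^3 n)}$. Together with known lower bounds, this shows that every minor-closed family has polynomial, quasipolynomial, or stretched-exponential complexity, according to whether it excludes a planar graph, excludes only nonplanar graphs, or excludes nothing. We also show that in the polynomial case the exponent must grow linearly with the treewidth, answering a question of Eppstein.
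\end{abstract}

\section{Introduction}

When the weights of a combinatorial optimization problem depend linearly on a parameter $\lambda$, its minimum value is a concave piecewise linear function of $\lambda$. Each piece corresponds to a solution that stays optimal over an interval. The number of pieces, the \emph{complexity} of the parametric problem, largely determines how hard that problem is, because all the pieces can be found by solving a proportional number of ordinary instances~\cite{ES}. It also bounds the work needed for \emph{bicriterion optimization}, in which we maximize a quasiconvex function of two sums of weights: for those problems it suffices to search among parametric optima~\cite{Katoh}.

Two classical results show how much this number can vary. A parametric shortest path problem on $n$ vertices has complexity $n^{O(\log n)}$~\cite{Gus}, but a parametric minimum cut problem can have exponential complexity~\cite{Car}. In a planar graph with one source and one sink, cuts are cycles of the dual graph, and so they behave like paths. However, the cut problems that arise on planar graphs usually have a weight on every vertex. Representing these weights by edges to a source and a sink destroys planarity, and an optimal cut may consist of many nested cycles, each affecting the choice of the others.

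In this paper we show that these problems nevertheless behave much more like shortest paths than like general cuts. The same is true in every family of graphs with an excluded minor.

\subsection{Closures and cuts}

In the \emph{closure problem} we are given a partial order with weighted elements, and we seek a downset of maximum weight~\cite{Pic}. Its best-known application is to open pit mining~\cite{LG}. Eppstein~\cite{Epp} introduced the \emph{parametric closure problem}, in which the weights are linear functions of~$\lambda$. The \emph{covering graph} of the order is its Hasse diagram, viewed as an undirected graph.

Our upper bounds apply to a more general problem. An instance of the \emph{parametric cut problem} on a graph $G$ has a closed bounded interval $I$ of parameter values, a weight $w_v$ for each vertex, and a capacity $c_{uv}$ for each ordered pair of adjacent vertices. Weights and capacities are linear functions of $\lambda$ (constant terms are always allowed), and capacities are nonnegative on $I$. The goal is to minimize
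\[
\sum_{v\in R}w_v+\sum_{u\in R,\ v\notin R}c_{uv}
\]
over all sets $R$ of vertices. Very negative or very positive weights turn vertices into sources or sinks, so this includes minimum cuts with any number of terminals. On grid graphs it is the parametric form of binary image segmentation~\cite{KBR}. A closure problem becomes a cut problem on its covering graph if we negate the weights, make $c_{uv}$ a large constant when $u$ covers $v$, and set the other capacities to zero.

\subsection{Related work}

If all weights move in the same direction and the capacities are fixed, then the optimal sets are nested and the complexity is linear~\cite{GGT}. We make no assumption of this kind. Three other lines of work are close to ours.
\begin{itemize}
\item Eppstein~\cite{Epp} proved polynomial bounds for parametric closures in semiorders, series-parallel orders, and orders of bounded width, and a bound of $O(n^{t+2})$ when the covering graph has treewidth~$t$. Fern\'andez-Baca and Slutzki~\cite{FS} had obtained polynomial bounds for many other problems on graphs of bounded treewidth. The method is to try all choices on a separator and recurse. For planar or minor-free graphs it gives $2^{O(\sqrt n)}$, using the separator theorem of~\cite{AST}, and we know of no better published bound.
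\item The $n^{O(\log n)}$ bound for shortest paths is due to Gusfield~\cite{Gus}. Carstensen~\cite{CarT} and Mulmuley and Shah~\cite{MS} showed that it is tight. Gajjar and Radhakrishnan~\cite{GR} extended the lower bound to planar graphs and, by duality, to planar cuts with one source and one sink.
\item For fixed weights, planar flows with many sources and sinks have been studied by Miller and Naor~\cite{MN} and by Borradaile et al.~\cite{BKMNW}. Chambers, Erickson, and Nayyeri~\cite{CEN} used homology to handle flows and cuts on surfaces. Our treatment of the two-terminal problem combines the homological point of view with Gusfield's doubling argument.
\end{itemize}

\subsection{Parametric closures as convex polygons}

Let element $i$ of a partial order $P$ have weight $a_i\lambda+b_i$. Following~\cite{Epp}, we map each downset to the sum of the points $(a_i,b_i)$ of its elements, and we let $\polygon(P)$ be the convex hull of the resulting points. The vertices of its upper hull correspond to the linear pieces of the maximum downset weight. The vertices of its lower hull play the same role for the negated weights. Therefore, by choosing $I$ large enough to contain all breakpoints, we may bound the number of vertices of $\polygon(P)$ by the total complexity of two parametric cut problems on the covering graph.

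\subsection{New results}

We prove the following bounds for $n$-vertex graphs. Each upper bound on complexity also bounds the time to solve the parametric cut problem, to construct $\polygon(P)$, and to solve bicriterion closure problems, since the method of Eisner and Severance~\cite{ES} spends polynomial time per piece.

\begin{description}
\item[Reduction to two terminals.] In \autoref{sec:reduction} we show that, in any graph, many terminals are at most quasipolynomially worse than two. If cut problems with a single source and a single sink have complexity at most $\tau$, then all cut problems on the same graph have complexity $(n^{\log n}\tau)^{O(\log^2 n)}$. The proof adds no vertices or edges, and it applies to submodular functions on hypergraphs. Its main tool is a lemma that finds a maximal family of disjoint minimal improving sets, for all parameter values at once, using only quasipolynomially many cases.

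\item[Planar and bounded-genus graphs.] In \autoref{sec:surfaces} we prove that the parametric cut problem on these graphs has complexity $n^{O(\log^3 n)}$. The bound remains true when a bounded number of vortices are attached to the surface.

\item[Excluded minors.] Our main result, \autoref{thm:minor}, is that for every fixed graph $H$ the parametric cut and closure problems on $H$-minor-free graphs have complexity $n^{O(\log^4 n)}$. Consequently a minor-closed family has quasipolynomial complexity if and only if it is not the family of all graphs.

\item[Bounded treewidth.] Eppstein asked for any nonlinear lower bound on $\polygon(P)$, and asked whether the exponent in his $O(n^{t+2})$ bound has to depend on~$t$. In \autoref{sec:lower} we construct orders of treewidth $t$ whose polygons have $\Omega(n^{\lfloor (t+1)/4\rfloor})$ vertices.
\end{description}

We have not determined the correct power of the logarithm in the exponent: the lower bound for planar graphs is $n^{\Omega(\log n)}$. Our upper bounds also depend on there being only one parameter.

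\section{Preliminaries: concave functions and submodular energies}

All logarithms are binary. The following well-known fact will be used repeatedly.

\begin{lemma}[folklore]
\label{lem:pieces}
The sum or minimum of several concave piecewise linear functions has complexity at most the sum of their complexities. The common refinement of several partitions of an interval into subintervals has at most as many parts as these partitions have in total.
\end{lemma}

\begin{proof}
For sums and refinements, no new breakpoints are created. A concave function is the minimum of the lines through its pieces, and each line contributes at most one piece to a minimum of lines.
\end{proof}

A set function $f$ is \emph{submodular} if $f(R\cup S)+f(R\cap S)\le f(R)+f(S)$ for all $R$ and $S$. Minimizing a submodular function over the choices for some of its elements leaves a submodular function of the remaining elements. For numbers $q_v$ we write $q(R)=\sum_{v\in R}q_v$, taking $q_v=0$ where it has not been defined.

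\begin{definition}
A \emph{cell system} is a finite set $V$ together with a family of subsets, the \emph{cells}, whose union is $V$. An \emph{energy} on this system, over a closed bounded interval $I$, is a function
\[
f(R)=\sum_C f_C(R\cap C),\qquad R\subseteq V,
\]
with one term for each cell $C$. Each value $f_C(S)$ is a linear function of $\lambda$, each $f_C$ is submodular for all $\lambda\in I$, and $f_C(\emptyset)=0$. The energy is \emph{balanced} if $f(V)=0$ and $f(R)\ge0$ for all $R$ and all $\lambda\in I$.
\end{definition}

We usually leave $\lambda$ out of the notation. The objective of a cut problem is an energy on any cell system that has each edge and each vertex inside a cell. It is balanced when all vertex weights are zero.

For disjoint sets $A$ of \emph{sources} and $B$ of \emph{sinks}, let
\[
\opt(f;A,B)=\min\{f(R): A\subseteq R\subseteq V\setminus B\}.
\]
This is a concave function of $\lambda$. By the complexity of $f$ we mean that of $\opt(f;\emptyset,\emptyset)$. The \emph{complement} of $f$ is the energy $\bar f(R)=f(V\setminus R)-f(V)$. If $f$ is balanced then so is $\bar f$, and $\opt(f;A,B)=\opt(\bar f;B,A)$.

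\section{Reduction to two terminals}
\label{sec:reduction}

Throughout this section we fix a cell system with $|V|=n\ge 2$. Our plan is to convert an energy into a balanced energy with sources and sinks, and then to halve the number of sources repeatedly by merging them, much as Bor\r{u}vka's algorithm merges trees. Each step divides the parameter interval into subintervals, which are then treated separately.

\subsection{Packing negative sets}

\begin{definition}
At a given parameter value, a set $K$ is \emph{negative} if $f(K)<0$. It is a \emph{circuit} if it is negative and none of its proper subsets is negative.
\end{definition}

\begin{lemma}
\label{lem:circuit}
Let $K\subseteq U\subseteq V$ be a circuit. Then every set that minimizes $f$ among the subsets of $U$ contains $K$. Also, $K$ is \emph{connected}: whenever it is partitioned into two nonempty parts, some cell meets both parts.
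\end{lemma}

\begin{proof}
If $R\not\supseteq K$ then $f(R\cap K)\ge0>f(K)$, so submodularity gives $f(R\cup K)<f(R)$. If no cell met both parts of a partition of $K$, then $f(K)$ would be the sum of the energies of the two parts, and one of them would be negative.
\end{proof}

Circuits are therefore safe to add to a solution. We would like to add a maximal disjoint family of them. Choosing them one at a time could divide the parameter interval $n$ times in succession, and produce exponentially many subintervals. The next lemma avoids this.

\begin{lemma}
\label{lem:packing}
Let $f$ be an energy over $I$ and let $U\subseteq V$. Then $I$ can be divided into at most
\[
L=(2n+1)^{2(1+\log n)}=n^{O(\log n)}
\]
subintervals, and each subinterval can be assigned a family of disjoint subsets of $U$, with the following property. At every interior point of the subinterval, all members of the family are circuits, and every negative subset of $U$ meets one of them.
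\end{lemma}

\begin{proof}
Call a set \emph{rising} if its energy has positive slope as a function of $\lambda$, and \emph{falling} otherwise. The values of $\lambda$ at which all members of a family of falling sets are negative form an open ray directed to the right, possibly empty or the whole line. These rays are nested. Hence any finite collection of such families has a \emph{champion}, whose ray contains all the others. The same holds for families of rising sets, with rays directed to the left.

We proceed in rounds, keeping for each current subinterval the set $U'\subseteq U$ of elements that belong to no circuit chosen so far. Let $\nu(\lambda)$ be the maximum number of disjoint negative subsets of $U'$. A round has two steps.

First, for each $m\le n$, take the champion among all families of $m$ disjoint falling subsets of $U'$, and the champion among all families of $m$ disjoint rising subsets. Divide the subinterval at the endpoints of these at most $2n$ rays. In the interior of each part, the same champions are negative throughout. Select the largest of them, or the empty family if there is none. At least half of any family of negative sets is rising or at least half is falling, so the selected family has at least $\nu(\lambda)/2$ members at every such~$\lambda$.

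Second, for each selected set $R$ and each $m\le|R|$, take the champion among the single falling $m$-element subsets of $R$, and the champion among the rising ones. The selected sets are disjoint, so this again gives at most $2n$ rays, and we divide at their endpoints. In the interior of each resulting part, whether $R$ has a negative $m$-element subset does not depend on $\lambda$, and when it does have one a fixed champion is such a subset. Thus $R$ has a fixed negative subset of minimum size. This subset is a circuit. We choose these circuits, one from each $R$, and remove their elements from $U'$.

The chosen circuits, together with any disjoint negative subsets of the new $U'$, are disjoint negative subsets of the old $U'$. So the round reduces $\nu(\lambda)$ to at most half its previous value. Initially $\nu(\lambda)\le n$, and after $\lfloor\log n\rfloor+1$ rounds it is zero. Each round multiplies the number of subintervals by at most $(2n+1)^2$.
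\end{proof}

It may be hard to find the champions, but we use them only to count pieces.

\subsection{Gluing and balancing}

Say that $R$ \emph{splits} a set if it contains some but not all of its elements. To \emph{glue} a connected set $K$, we add to each term $f_C$ a penalty $M$ that is charged when $R$ splits $C\cap K$. Here $M$ is a constant larger than twice the maximum of $|f(R)|$ over all sets and all parameter values in~$I$. These penalties are submodular, so the result is an energy on the same cells. A set that does not split $K$ pays no penalty, and a set that splits $K$ pays at least $M$. Thus gluing has the effect of contracting $K$, without changing the cell system.

The next lemma plays the role of a flow that carries all vertex weights to the terminals.

\begin{lemma}
\label{lem:balance}
Let $f$ be an energy over $I$, and let $W\subseteq V$. Suppose that, throughout $I$,
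\[
f(R)\ge0\ \text{ whenever } R\cap W=\emptyset,
\qquad
f(R)\ge f(V)\ \text{ whenever } R\supseteq W.
\]
Then there are linear functions $q_v$, for $v\in W$, such that $g(R)=f(R)-q(R)$ is a balanced energy. If $W$ is the disjoint union of $A$ and $B$, then $\opt(f;A,B)$ and $\opt(g;A,B)$ have the same complexity.
\end{lemma}

\begin{proof}
Fix an endpoint of $I$, and for $S\subseteq W$ let $f'(S)=\min\{f(R):R\cap W=S\}$. This function is submodular, and by assumption $f'(\emptyset)=0$ and $f'(W)=f(V)$. Edmonds' greedy algorithm~\cite{Edm} gives numbers $q_v$ with $q(S)\le f'(S)$ for all $S$ and $q(W)=f'(W)$. That is, $q(R)\le f(R)$ for all $R$, and $q(V)=f(V)$. Do the same at the other endpoint and interpolate linearly. The conditions are linear in $\lambda$, so they hold on all of $I$. Each $q_v$ can be subtracted from the term of any one cell containing $v$. Finally, the two optima differ by the linear function $q(A)$.
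\end{proof}

\subsection{Halving the terminals}

Let $\varphi(a,b)$ be the maximum complexity of $\opt(g;A,B)$ over all intervals, all balanced energies $g$ on our cell system, and all $A$ and $B$ with $|A|\le a$ and $|B|\le b$. Taking complements shows that $\varphi(a,b)=\varphi(b,a)$.

\begin{lemma}
\label{lem:halve}
For $2\le a\le n$, we have $\varphi(a,b)\le n\cdot\varphi(1,b)\cdot L\cdot\varphi(\lfloor a/2\rfloor,b)$.
\end{lemma}

\begin{proof}
Let $g$ be balanced. For each source $s\in A$ let $p_s=\opt(g;\{s\},B)\ge0$. Divide the parameter interval into at most $n\,\varphi(1,b)$ parts on which every $p_s$ is linear. On one such part, define the energy
\[
f(R)=g(R)-p(R).
\]
In the language of flows, we are limiting the supply at each source to the amount that it could send if it were alone. This does not change the answer:
\begin{equation}
\label{eq:cap}
\opt(f;\emptyset,B)=\opt(g;A,B)-p(A).
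\end{equation}
To see this, suppose that $R\subseteq V\setminus B$ omits a source $s$, and let $K$ be a set attaining $p_s$. Then
\[
g(R\cup K)\le g(R)+g(K)-g(R\cap K)\le g(R)+p_s,
\]
while $p(R\cup K)\ge p(R)+p_s$. So $f(R\cup K)\le f(R)$. Repeating this step shows that some minimizer of $f$ among the subsets of $V\setminus B$ contains $A$, which proves~\eqref{eq:cap}.

A subset of $V\setminus B$ with no sources is not negative for $f$, because $g$ is balanced. A subset with exactly one source $s$ is not negative either, by the definition of $p_s$. So every negative subset of $V\setminus B$ contains at least two sources.

Apply \autoref{lem:packing} to $f$ with $U=V\setminus B$, and consider one of the resulting subintervals, with circuits $K_1,\dots,K_m$. They are disjoint, so $m\le a/2$. Let $f^*$ be obtained from $f$ by gluing each $K_i$, and let $A^*$ consist of one element from each $K_i$. By \autoref{lem:circuit}, every minimizer of $f$ among the subsets of $V\setminus B$ contains all the $K_i$ and pays no penalty. Since $f^*\ge f$, it follows that
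\[
\opt(f;\emptyset,B)=\opt(f^*;A^*,B).
\]

We now check the hypotheses of \autoref{lem:balance} for $f^*$ and $W=A^*\cup B$. A set $R$ disjoint from $W$ either misses every $K_i$, in which case it is not negative, or splits some $K_i$, in which case it pays $M$. Either way $f^*(R)\ge0$. And for every set $R$,
\[
f^*(R)\ge g(R)-p(R)\ge -p(A)=f^*(V).
\]
These relations hold in the interior of the subinterval, and by continuity at its endpoints. Therefore $\opt(f^*;A^*,B)$ has complexity at most $\varphi(\lfloor a/2\rfloor,b)$ on the subinterval. By~\eqref{eq:cap}, so does $\opt(g;A,B)$. Summing over the subintervals gives the result.
\end{proof}

\begin{theorem}
\label{thm:reduction}
Suppose that, for a cell system on $n$ elements, $\opt(g;\{s\},\{t\})$ has complexity at most $\tau$ for every balanced energy $g$ and all distinct $s$ and $t$. Then every energy on this system has complexity $(n^{\log n}\tau)^{O(\log^2 n)}$.
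\end{theorem}

\begin{proof}
With no sources or no sinks the optimum of a balanced energy is zero, so $\varphi(1,1)\le\tau$. Iterating \autoref{lem:halve} gives
\[
\varphi(a,b)\le\bigl(nL\,\varphi(1,b)\bigr)^{1+\log n}.
\]
In particular $\varphi(1,n)=\varphi(n,1)\le(nL\tau)^{1+\log n}$. Using the same inequality a second time gives $\varphi(n,n)\le(nL\tau)^{O(\log^2 n)}$.

Now let $f$ be any energy. Apply \autoref{lem:packing}, with $U=V$, both to $f$ and to $\bar f$. On each of the at most $2L$ subintervals of the common refinement we have a family of circuits of $f$ and a family of circuits of $\bar f$. By \autoref{lem:circuit}, every minimizer of $f$ contains the sets of the first family and avoids the sets of the second. In particular all these sets are disjoint. Glue each of them, producing $f^*$. Form $A$ by taking one element from each set of the first family, and form $B$ in the same way from the second. Then $\opt(f;\emptyset,\emptyset)=\opt(f^*;A,B)$.

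A set disjoint from $A\cup B$ either misses the first family or splits one of its members, so it has $f^*(R)\ge0$. A set containing $A\cup B$ either contains every member of the second family, so that $\bar f(V\setminus R)\ge0$, or splits one of them. In both cases $f^*(R)\ge f(V)=f^*(V)$. So \autoref{lem:balance} applies, and the complexity of $f$ is at most $2L\,\varphi(n,n)$.
\end{proof}

\section{Surfaces and vortices}
\label{sec:surfaces}

We next bound $\tau$ for the cell systems that arise in the structure theory of minor-free graphs. In the plane, an optimal two-terminal cut is a shortest dual cycle that separates the terminals. It can be assembled in logarithmically many rounds from paths, each described by its two ends and its winding number. We will do the same thing more generally, with a \emph{signature} in place of this description. Throughout this section $k\ge 3$ is a constant.

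\subsection{Surface systems}

\begin{definition}
A \emph{$k$-surface system} is a cell system obtained as follows. Take a triangulation of a closed connected surface of Euler genus at most $k$, in which parallel edges are allowed but loops are not. Mark at most $k$ of its vertices as \emph{centers}, with no two centers adjacent or sharing a neighbor. Around each center the neighbors must be distinct vertices $v_1,\dots,v_m$, in cyclic order, with $m\ge3$. There is one cell for each triangle.
\begin{itemize}
\item A triangle without a center gives an \emph{ordinary cell}, consisting of its three vertices.
\item The triangle formed by a center, $v_j$, and $v_{j+1}$ gives a \emph{vortex cell} $Y_j$, a set of at most $k$ elements that includes $v_j$ and $v_{j+1}$. Its other elements are neighbors of the same center, or new elements that occur only in the cells around this center. The cells around a center that contain any given element must be cyclically consecutive.
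\end{itemize}
The centers themselves are not elements of $V$.
\end{definition}

By Euler's formula, a system with $n$ elements has $O(n)$ cells. Let $\Gamma$ be the dual graph of the triangulation. It is a connected graph of degree three whose nodes are the cells.

We give each edge of $\Gamma$ an \emph{interface}, a nonempty set of elements common to its two cells. If the edge is dual to an edge $xy$ with neither endpoint a center, its interface is $\{x,y\}$. Otherwise it joins two consecutive vortex cells, and its interface is their intersection. Two properties follow from the definitions:
\begin{enumerate}
\item[(P1)] If $v$ is a vertex of the triangulation other than a center, then every interface on the face of $\Gamma$ dual to $v$ contains $v$.
\item[(P2)] For each element $v$, the cells containing $v$ are connected by edges of $\Gamma$ whose interfaces contain~$v$.
\end{enumerate}

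The rational cycle space of $\Gamma$, modulo its face boundaries, has dimension at most $k$. So we may fix at most $2k$ simple \emph{test cycles} that, together with the boundaries of the faces dual to non-centers, span the cycle space.

\subsection{Tiles and signatures}

Fix a balanced energy $g$, a source $s$, and a sink $t$. We may assume that $g_C(C)=0$ for every cell $C$. To arrange this, process a spanning tree of $\Gamma$ from its leaves to its root. At a non-root cell $C$, choose an element $x$ that it shares with its parent, and transfer the term $g_C(C)\cdot[x\in R]$ from $C$ to the parent. This changes neither $g$ nor the submodularity of its terms, and at the end the root also has value zero because $g(V)=0$.

Fix a \emph{marker} in each interface, cells $C_s\ni s$ and $C_t\ni t$, and a path in $\Gamma$ from $C_s$ to $C_t$.

\begin{definition}
A \emph{labeling} $z$ assigns to each cell $C$ a function $z_C:C\to\mathbb Z$. Different cells need not agree on their shared elements. For an edge of $\Gamma$ traversed from $C$ to $C'$, the \emph{offset} is the value of $z_C-z_{C'}$ at the marker, and the \emph{mismatch} is the function on the interface obtained by subtracting the offset from $z_C-z_{C'}$. The \emph{signature} of $z$ consists of:
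\begin{itemize}
\item the mismatches of all edges, each taken in a fixed direction;
\item the sum of the offsets around each test cycle; and
\item the \emph{drop}, which is $z_{C_s}(s)-z_{C_t}(t)$ minus the sum of the offsets along the fixed path.
\end{itemize}
A \emph{tile} is a pair $(C,S)$ with $S\subseteq C$. Its weight is $g_C(S)$, and its labeling is the indicator function of $S$ on $C$ and zero on all other cells. The weight, labeling, and signature of a multiset of tiles are the sums of those of its members.
\end{definition}

Signatures are linear functions of labelings, so the two meanings of the signature of a multiset agree. Let $\sigma^*$ be the signature with no mismatches, zero sums on all test cycles, and drop one. If $R$ contains $s$ but not $t$, then the tiles $(C,R\cap C)$, one for each cell, have signature $\sigma^*$ and weight $g(R)$. Many other multisets have the same signature, but none of them is too light.

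\begin{lemma}
\label{lem:sound}
Every multiset of tiles with signature $\sigma^*$ has weight at least $\opt(g;\{s\},\{t\})$.
\end{lemma}

\begin{proof}
Let $z$ be its labeling. As there are no mismatches, an offset may be evaluated at any element of its interface. By (P1), the offsets around the face dual to a non-center $v$ may all be evaluated at $v$, and their sum telescopes to zero. They also sum to zero around the test cycles, and hence around all cycles. So there are integers $\gamma_C$ such that the offset from $C$ to $C'$ is always $\gamma_C-\gamma_{C'}$. The functions $z_C-\gamma_C$ agree on all interfaces, and by (P2) they are the restrictions of a single function $h:V\to\mathbb Z$. The drop is then $h(s)-h(t)$, so $h(s)-h(t)=1$.

For $y:C\to\mathbb Z$, let
\[
\hat g_C(y)=\sum_{j\in\mathbb Z}g_C\bigl(\{v\in C:y(v)\ge j\}\bigr).
\]
Because $g_C(\emptyset)=g_C(C)=0$, this sum has finitely many nonzero terms, and it is unchanged when a constant is added to $y$. It is the Lov\'asz extension of $g_C$, which is subadditive since $g_C$ is submodular~\cite{Lov}. On the indicator function of $S$ it equals $g_C(S)$. Therefore the weight of the multiset is at least
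\[
\sum_C\hat g_C(z_C)=\sum_C\hat g_C(h|_C)=\sum_{j\in\mathbb Z}g\bigl(\{v:h(v)\ge j\}\bigr).
\]
Every term of the last sum is nonnegative, as $g$ is balanced. The set in the term with $j=h(s)$ contains $s$ and not $t$.
\end{proof}

\subsection{Recursive decomposition of a cut}

Given $R\subseteq V$, call an edge of $\Gamma$ \emph{split} if $R$ splits its interface. Although $\Gamma$ may have large treewidth, the split edges form a much simpler graph.

\begin{lemma}
\label{lem:hierarchy}
There is a constant $c\ge3$, depending only on $k$, with the following property. For every $R\subseteq V$, the set of all cells can be recursively partitioned in two, reaching single cells after at most $c\log n$ levels, so that every set in the resulting hierarchy has at most $c$ split edges leaving it.
\end{lemma}

\begin{proof}
Let $\Gamma_R$ be the spanning subgraph of $\Gamma$ formed by the split edges. We first show that it has bounded treewidth. An ordinary cell has degree zero or two in $\Gamma_R$, because a cut crosses an even number of sides of a triangle. The components with no vortex cells are thus isolated nodes and cycles. In the other components, suppress the ordinary cells. This leaves a graph on the vortex cells, still embedded in the surface.

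Join each center to the vortex cells around it, drawing these edges within the face of $\Gamma$ dual to the center. Then add one more vertex adjacent to all the centers, using at most $k$ extra handles. The resulting graph has Euler genus at most $3k$ and radius at most two. A graph of Euler genus $e$ and radius $r$ has treewidth $O((e+1)r)$~\cite{EppD,DMW}. Subdividing edges cannot raise the treewidth above the larger of two and its previous value, so $\Gamma_R$ has treewidth $O(k)$.

By a theorem of Bodlaender~\cite{Bod}, $\Gamma_R$ has a rooted binary tree-decomposition of width $O(k)$ and depth $O(\log n)$. Assign each cell to the highest bag that contains it. For a bag $X$, let $\mathcal P_X$ be the set of cells assigned to $X$ or its descendants. The outer endpoint of any split edge leaving $\mathcal P_X$ belongs to $X$. Since $\Gamma$ has degree three, there are $O(k)$ such edges. Each $\mathcal P_X$ is the disjoint union of at most two sets of the same kind, for the children of $X$, and $O(k)$ single cells. Separating these parts one at a time gives the hierarchy.
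\end{proof}

\subsection{Surface bounds}

\begin{lemma}
\label{lem:two}
For every balanced energy $g$ on a $k$-surface system with $n$ elements, $\opt(g;\{s\},\{t\})$ has complexity $n^{O(\log n)}$.
\end{lemma}

\begin{proof}
Call a signature \emph{admissible} if it has at most $c$ nonzero mismatches and is the signature of some set of tiles on distinct cells. Such a set has a labeling with values in $\{0,1\}$. So there are $O(1)$ possibilities for each nonzero mismatch, $O(n^c)$ choices for their positions, and $O(n)$ possibilities for the drop and for the sum on each test cycle. The number $N$ of admissible signatures is therefore polynomial in~$n$.

For each admissible $\sigma$, let $F_0(\sigma)$ be the minimum weight of a set of at most one tile with signature $\sigma$, or $+\infty$ if there is none. Define
\[
F_{j+1}(\sigma)=\min\{F_j(\sigma')+F_j(\sigma''):\sigma'+\sigma''=\sigma,\ \sigma'\text{ and }\sigma''\text{ admissible}\}.
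\]
Every finite value of $F_j(\sigma)$ is the weight of a multiset of tiles with signature $\sigma$. The empty set gives $F_j(0)\le 0$, and so $F_{j+1}\le F_j$. As a function of $\lambda$, each finite $F_0(\sigma)$ has complexity $O(n)$. By \autoref{lem:pieces}, each finite $F_j(\sigma)$ is concave with complexity $O(n(2N)^j)$.

It remains to show that $F_D(\sigma^*)=\opt(g;\{s\},\{t\})$ for $D=\lceil c\log n\rceil$. One inequality is \autoref{lem:sound}. For the other, fix $\lambda$, let $R$ be an optimal set, and take its hierarchy from \autoref{lem:hierarchy}. For a set $\mathcal P$ in the hierarchy, consider the tiles $(C,R\cap C)$ with $C\in\mathcal P$. They have no mismatch on an edge with both ends in $\mathcal P$, on an edge with neither end in $\mathcal P$, or on an edge that is not split. So their signature $\sigma$ is admissible. By induction, if $\mathcal P$ has height at most $j$ in the hierarchy then their weight is at least $F_j(\sigma)$. At the root, this gives $F_D(\sigma^*)\le g(R)$.
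\end{proof}

\begin{theorem}
\label{thm:surface}
Every energy on a $k$-surface system with $n$ elements has complexity $n^{O(\log^3 n)}$. In particular, this bounds the complexity of the parametric cut problem on planar graphs and on graphs of bounded genus.
\end{theorem}

\begin{proof}
Combine \autoref{thm:reduction} with \autoref{lem:two}. An $n$-vertex graph embedded on a fixed surface can be extended to a triangulation with $O(n)$ vertices. This is a surface system with no centers, and the added vertices and edges may be given zero weights and capacities.
\end{proof}

\section{Excluded minors}
\label{sec:minors}

\subsection{Structure of minor-free graphs}

We use the structure theorem of Robertson and Seymour~\cite{RS16}, in a version that specifies how adjacent bags intersect; see Diestel et al.~\cite{DKMW}.

\begin{theorem}[graph minor structure theorem]
\label{thm:structure}
For every graph $H$ there is a constant $k$ such that every $H$-minor-free graph $G$ has a tree-decomposition in which each bag $X$ has a subset $Z$ of at most $k$ vertices with the following properties.
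\begin{enumerate}
\item The graph $G[X\setminus Z]$ is a subgraph of a union $G_0\cup G_1\cup\dots\cup G_r$ of graphs with vertices in $X$, where $r\le k$. The graph $G_0$ is embedded in a surface of Euler genus at most $k$, and the \emph{vortices} $G_1,\dots,G_r$ are disjoint from each other.
\item The vertices $v_1,\dots,v_m$ that a vortex shares with $G_0$ lie in this order on the boundary of a disk that is otherwise disjoint from $G_0$. These disks are disjoint from each other. The vortex has a path-decomposition $Y_1,\dots,Y_m$ with $v_j\in Y_j$ and $|Y_j|\le k$.
\item For each bag $X'$ adjacent to $X$, the set $(X\cap X')\setminus Z$ lies within a set $Y_j$ of a vortex, or within a vertex of $G_0$, an edge of $G_0$, or a triangular face of $G_0$ that contains none of the disks.
\end{enumerate}
\end{theorem}

This description translates directly into cells.

\begin{lemma}
\label{lem:convert}
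After increasing the constant $k$, we may assume in \autoref{thm:structure} that for each bag $X$ there is a $k$-surface system on $O(|X|)$ elements in which every vertex and edge of $G[X\setminus Z]$, and every set $(X\cap X')\setminus Z$, is contained in a cell.
\end{lemma}

\begin{proof}
A vortex with $m\le2$ has at most $2k$ vertices, and we add them all to $Z$. For each other vortex, draw the cycle $v_1\dots v_m$ along the boundary of its disk, and place a center in the disk, joined to each $v_j$. Add $v_{j+1}$ to $Y_j$, taking indices modulo $m$. The sets $Y_j$ containing any element remain cyclically consecutive, so they can serve as vortex cells. Finally, extend the drawing outside the disks to a triangulation by adding $O(|X|)$ vertices and edges, leaving its triangular faces unchanged.
\end{proof}

\subsection{Minor-free bounds}

We can now prove our main result.

\begin{theorem}
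\label{thm:minor}
For every fixed graph $H$, the parametric cut problem on $n$-vertex $H$-minor-free graphs has complexity $n^{O(\log^4 n)}$. If $P$ is a partial order on $n$ elements whose covering graph is $H$-minor-free, then $\polygon(P)$ has $n^{O(\log^4 n)}$ vertices and can be constructed in time $n^{O(\log^4 n)}$.
\end{theorem}

\begin{proof}
Let $T(n)$ be the maximum complexity for $H$-minor-free graphs with at most $n$ vertices. Given such a graph $G$, take the decomposition of \autoref{thm:structure}. As in any tree-decomposition, there is a bag $X$ for which every component $Q$ of $G-X$ has at most $n/2$ vertices. The set $\partial Q$ of neighbors of $Q$ lies in the intersection of $X$ with an adjacent bag. By \autoref{lem:convert}, $\partial Q\setminus Z$ lies in a cell, and $|\partial Q|\le2k$.

For $S\subseteq\partial Q$, let $f_Q(S)$ be the minimum total contribution to the objective from the vertices of $Q$ and the edges incident to them, over all $R$ with $R\cap\partial Q=S$. For each $\lambda$ this is a submodular function of $S$. For each $S$, it is a linear function of $\lambda$ plus the optimum of a parametric cut problem on $G[Q]$, because the edges from $Q$ to $\partial Q$ can be absorbed into the vertex weights. So it has complexity at most $T(n/2)$. We may therefore divide the parameter interval into at most $4^k\,n\,T(n/2)$ parts, on each of which all of the values $f_Q(S)$ are linear.

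Consider one part, and one of the at most $2^k$ choices of $R\cap Z$. It remains to choose $R\cap(X\setminus Z)$. The function to be minimized is a sum of vertex weights, edge capacities, and the functions $f_Q$, with the choices on $Z$ substituted into them. Each of these terms is submodular, is linear in $\lambda$, and depends only on elements of a single cell. After subtracting its value on the empty set, this sum is an energy on a $k$-surface system. By \autoref{thm:surface} its minimum has complexity $n^{O(\log^3 n)}$. Taking the minimum over the choices of $R\cap Z$ multiplies this bound by at most $2^k$, by \autoref{lem:pieces}. Thus
\[
T(n)\le n^{O(\log^3 n)}\,T(n/2),
\]
which solves to $T(n)=n^{O(\log^4 n)}$. The statements about $\polygon(P)$ follow from the reduction of closures to cuts and the algorithm of~\cite{ES}.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{Planar covering graphs}

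The following is a restatement, by planar duality, of a theorem of Gajjar and Radhakrishnan~\cite{GR}.

\begin{lemma}
\label{lem:planar-lower}
There are partial orders $P$ with $n$ elements and planar covering graphs for which $\polygon(P)$ has $n^{\Omega(\log n)}$ vertices.
\end{lemma}

\begin{proof}
Gajjar and Radhakrishnan construct planar directed acyclic graphs, with $s$ and $t$ on a common face, in which the length of the shortest $s$--$t$ path has $n^{\Omega(\log n)}$ pieces. Delete the vertices that lie on no $s$--$t$ path, and make the common face the outer face. In such a graph, each inner face is bounded by a left and a right directed path. The inner faces are partially ordered by placing the face on the left of each edge below the face on its right, and the downsets of this order are exactly the sets of faces to the left of $s$--$t$ paths. Its covering graph is a subgraph of the planar dual.

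Weight each face by the length of its left boundary minus the length of its right boundary. The weight of a downset is then the length of the leftmost $s$--$t$ path minus the length of the path corresponding to the downset. So the maximum-weight downsets correspond to the shortest paths.
\end{proof}

\subsection{Partial orders of low treewidth}

Our last construction makes the optimal downset display the binary digits of $\lambda$. Extracting digits at widely separated scales is the idea behind the lower bounds of Carstensen~\cite{Car} and of Mulmuley and Shah~\cite{MS}. To keep the treewidth low, we recompute the earlier digits each time that a new block of digits needs them.

\begin{theorem}
\label{thm:tw-lower}
For all positive integers $k$ and $m$ there is a partial order $P$ of height two, with $O(k^2 2^m)$ elements and a covering graph of treewidth at most $4k-1$, for which $\polygon(P)$ has at least $2^{km}$ vertices.
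\end{theorem}

\begin{proof}
Form a tree whose root has rank $m$, in which each node of rank $j$ has one child of each rank $1,\dots,j-1$. It has $2^{m-1}$ nodes. Give each node of rank $j$ its own $0$--$1$ variables $x_i$ and $y_i$, for $(j-1)k<i\le jk$. Then, for each $\ell\le jk$, the node and its children together have exactly one copy of $x_\ell$ and of $y_\ell$. Using these copies, associate with each index $i$ of the node the expression
\[
\varepsilon^i x_i\Bigl(\lambda-2^{-i}-\sum_{\ell<i}2^{-\ell}(1-y_\ell)\Bigr)
+\varepsilon^i y_i\Bigl(2^{-i}-\lambda+\sum_{\ell<i}2^{-\ell}x_\ell\Bigr),
\]
where $\varepsilon>0$ is small. We maximize the sum of all these expressions.

Let $\lambda\in(0,1)$ be an odd multiple of $2^{-km-1}$, with binary digits $\beta_1,\beta_2,\dots$. We claim that the unique maximum sets every $x_i$ to $\beta_i$ and every $y_i$ to $1-\beta_i$. In any other assignment, let $i$ be the least index of a variable with a different value. The expressions with smaller indices are unchanged. In each expression with index $i$, the two parenthesized quantities are negatives of each other, they have magnitude at least $2^{-km-1}$, and the first is positive exactly when $\beta_i=1$. So these expressions lose at least $\varepsilon^i2^{-km-1}$ in total. The expressions with larger indices gain $O(k2^m\varepsilon^{i+1})$, which is smaller for a suitable $\varepsilon$. This proves the claim.

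When the objective is expanded, each product of two variables has a positive constant coefficient. Let $P$ have a minimal element for each variable, weighted by its coefficient, and an element for each product, placed above its two factors and weighted by its coefficient. An optimal downset includes a product exactly when it includes both factors. So the $2^{km}$ choices of $\lambda$ have distinct and unique optimal downsets, which give distinct vertices of $\polygon(P)$.

There are $O(k^2)$ elements per tree node. For a tree-decomposition, give each node a bag containing its own variables and those of its parent, and attach a three-element bag for each product.
\end{proof}

For fixed $k$ this gives $\Omega(n^k)$ vertices. Hence the exponent for treewidth $t$ is $\Theta(t)$, and no algorithm that constructs $\polygon(P)$ explicitly can be fixed-parameter tractable in the treewidth. For $m=1$ the construction gives $2^{\Omega(\sqrt n)}$ vertices, the analogue for closures of Carstensen's bound.

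\begin{corollary}
Let $\mathcal G$ be a minor-closed family of graphs, and let $N(n)$ be the maximum number of vertices of $\polygon(P)$ over the orders with at most $n$ elements whose covering graphs belong to $\mathcal G$.
\begin{itemize}
\item If $\mathcal G$ excludes a planar graph, then $N(n)=n^{O(1)}$.
\item If $\mathcal G$ contains all planar graphs but not all graphs, then $n^{\Omega(\log n)}\le N(n)\le n^{O(\log^4 n)}$.
\item If $\mathcal G$ contains all graphs, then $N(n)\ge2^{\Omega(\sqrt n)}$.
\end{itemize}
\end{corollary}

\begin{proof}
In the first case $\mathcal G$ has bounded treewidth~\cite{RS5}, and Eppstein's bound~\cite{Epp} applies. The second case follows from \autoref{lem:planar-lower} and \autoref{thm:minor}, and the third from \autoref{thm:tw-lower}.
\end{proof}

\section{Conclusions}

We have shown that excluding any fixed minor reduces the complexity of parametric closures and cuts to quasipolynomial. The four logarithmic factors in the exponent come from the decomposition into surfaces, the halving of the sources, the halving of the sinks, and the doubling argument for two terminals. Only the last is known to be necessary, and it is natural to ask whether the true bound is $n^{\Theta(\log n)}$. It would also be of interest to handle two or more parameters, for which the nested rays in \autoref{lem:packing} have no evident replacement.

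{\raggedright
}

\end{document}
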